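# Long-time existence of asymptotically AdS Einstein spacetimes with slowly varying conformal infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long the vacuum Einstein equations with negative cosmological constant can be solved when a time-dependent metric is prescribed at conformal infinity. In every dimension $n+1\ge4$, and without symmetry, we bound the lifespan from below by that of a scalar Riccati equation involving only time derivatives of the boundary metric. A deformation of fixed small size, carried out at speed $\varepsilon$, gives a solution that lives longer than any power of $1/\varepsilon$. An infinite-dimensional class of boundary metrics, which need not converge as $t\to\infty$, bounds future-global solutions. We also show that, for $n\ge4$, the uniform estimate announced by Enciso and Kamran fails for resonant data.

## 1. Introduction

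The aim of this paper is to prove long-time existence results for the Einstein equations
$$\operatorname{Ric}(g)=-ng\tag{1}$$
in $n+1\ge4$ dimensions, with data prescribed at timelike conformal infinity. The main point is that, in a fixed neighborhood of anti-de Sitter (AdS) space, the lifespan is controlled by the speed at which the boundary metric changes, whatever its size.

In Riemannian signature, Graham and Lee [1] showed that every metric close to the round one is the conformal infinity of an Einstein metric on the ball. Static and stationary Lorentzian analogues are due to Anderson, Chruściel and Delay [2] and to Chruściel and Delay [3]. For time-dependent boundary metrics, Friedrich [4] proved local existence when $n=3$ (see also [5]), and Enciso and Kamran [6] did so in all dimensions.

The only quantitative lifespan for this problem that we know of is the one announced in [7]. It states that a boundary perturbation of size $\delta$ in $C^{3n+9}$ gives a solution that stays within $C\delta$ of AdS for a time of order $1/\delta$. Much longer times are delicate, since AdS is expected to be unstable [8]. In the physics literature, slow driving of global AdS by a scalar source has been treated by a formal expansion in [9], and periodic driving numerically in [10].

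Let us fix the notation. Let $b$ be the hyperbolic metric on the ball $\mathbb B^n$, $r$ the distance to the origin, and $V=\cosh r$. The AdS metric is $g_0=-V^2dt^2+b$. Let $x$ be a smooth positive function equal to $2e^{-r}$ for $r\ge1$, so that near the boundary
$$g_0=x^{-2}\big(dx^2-(1+x^2/4)^2dt^2+(1-x^2/4)^2d\Omega^2\big).$$
We write $\bar g=x^2g$, and say that $g$ has conformal infinity $\hat g$ if $\bar g$ induces $\hat g$ on $\{x=0\}$. For $g_0$ this is $g_{\rm cyl}=-dt^2+d\Omega^2$. Set
$$s=\lfloor n/2\rfloor+2,\qquad k=n+s,\qquad m_0=2s+2 .$$
For a tensor $q$ on the boundary, $|q|_t$ is the supremum on $\{t\}\times\mathbb S^{n-1}$ of its space and time derivatives of order at most $k$. In the bulk, $\|\cdot\|_{C^l,t}$ is defined in the same way on $\{t\}\times\overline{\mathbb B^n}$, with $l$ derivatives. All boundary metrics are smooth.

**Theorem 1.** *Let $n\ge3$. There is $\delta_0>0$ depending only on $n$, and for each $m\ge m_0$ a constant $C_m\ge1$, with the following property. Suppose that $\hat g=g_{\rm cyl}$ for $t\le0$ and that, on $[0,T]$,*
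$$|\hat g-g_{\rm cyl}|_t\le\delta\le\delta_0,\qquad |\partial_t^j\hat g|_t\le\kappa(t)\lambda(t)^j\quad(1\le j\le m+1),\tag{2}$$
*where $\kappa,\lambda$ are piecewise continuous with values in $[0,1]$. Suppose also that the solution of*
$$\dot y=C_m\big(\kappa\lambda\,y+y^2+\kappa\lambda^{m+1}\big),\qquad y(0)=0,\tag{3}$$
*satisfies $\kappa\lambda+y\le1/C_m$ on $[0,T]$. Then:*

*(a) There is a smooth solution $g$ of (1) on $(-\infty,T]\times\mathbb B^n$, equal to $g_0$ for $t\le0$, with conformal infinity $\hat g$. The metric $\bar g$ is $C^{n-2}$ up to the boundary.*

*(b) For each $t$ there is a stationary Einstein metric $g^{(t)}$, whose conformal infinity is $\hat g$ with its coefficients frozen at time $t$, such that*
$$\|\bar g^{(t)}-\bar g_0\|_{C^0}\le C_m\delta,\qquad \|\bar g-\bar g^{(t)}\|_{C^0,t}\le C_m(\kappa\lambda+y)(t).$$

*(c) There are $m_1,k_1$ depending only on $n$ such that, if $m\ge m_1$ and also $\|\hat g-g_{\rm cyl}\|_{C^{k_1}}\le\delta$, then $\|\bar g-\bar g_0\|_{C^{n-2},t}\le C_m(\delta+\kappa\lambda+y)(t)$.*

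One can think of $\kappa$ as an amplitude and of $\lambda$ as a frequency. The size $\delta$ does not appear in (3), and $\delta_0$ does not depend on $m$. This has the following consequences.

**Corollary 2 (slow deformations).** *Let $\sigma(t')$ be a smooth family of $t$-independent metrics on the cylinder, equal to $g_{\rm cyl}$ for $t'\le0$, with all derivatives bounded and $|\sigma(t')-g_{\rm cyl}|_0\le\delta_0/2$. Let $\hat g=\sigma(\varepsilon t)$.*

*(i) For small $\varepsilon$, the solution exists until $T=c\,\varepsilon^{-1}\log(1/\varepsilon)$, and $\|\bar g-\bar g^{(t)}\|_{C^0,t}\le C\varepsilon$.*

*(ii) Suppose $\sigma(t')$ is constant for $t'\ge1$. For every $M$ and all $\varepsilon<\varepsilon_M$, the solution exists until $T=\varepsilon^{-M}$, and $\|\bar g-\bar g^{(t)}\|_{C^0,t}\le\varepsilon^M$ for $1/\varepsilon<t\le T$.*

**Corollary 3 (future-global solutions).** *If $\delta$ is small and*
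$$|\partial_t^j(\hat g-g_{\rm cyl})|_t\le\delta(1+t)^{-j}\qquad(t\ge0,\ 0\le j\le m_0+1),$$
*then $\hat g$ is the conformal infinity of a $C^2$ Einstein metric on $[0,\infty)\times\mathbb B^n$. The metric $\bar g$ is continuous up to the boundary, and $\|\bar g-\bar g^{(t)}\|_{C^0,t}\le C\delta/(1+t)$.*

Here the initial data are part of the conclusion. The hypothesis allows, for instance, small multiples of $\sin\log(1+t)$ times a fixed tensor as the perturbation.

**Corollary 4 (small data).** *Let $\hat g=g_{\rm cyl}$ for $t\le0$ and $\|\hat g-g_{\rm cyl}\|_{C^{3n+9}}\le\delta$, with $\delta$ small. Then the solution exists until $T=c\delta^{-1/2}$, and $\|\bar g-\bar g_0\|_{C^0,t}\le C\delta(1+t)$. If moreover $\int_0^\infty\sum_{j=1}^{m_0+1}|\partial_t^j\hat g|_t\,dt\le\delta$, it exists until $T=c/\delta$ and the bound is $C\delta$.*

The first part of Corollary 4 is weaker than the announcement in [7]. That statement, however, cannot hold without a condition on the time dependence.

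**Proposition 5.** *Let $n\ge4$ and $p\ge0$. There are metrics $\hat g_\delta$, equal to $g_{\rm cyl}$ for $t\le0$, with $\|\hat g_\delta-g_{\rm cyl}\|_{C^p}<\delta$ and the following property. There are no constant $C$ and times $T_\delta\to\infty$ (as $\delta\to0$) such that $\hat g_\delta$ is the conformal infinity of an Einstein metric on $[0,T_\delta)\times\mathbb B^n$ with $\|\bar g_\delta-\bar g_0\|_{C^1}\le C\delta$.*

This does not affect the local theorem of [6].

Let us describe the proof. As in [6, 7], we write the metric as an explicit part, which carries the boundary data, plus a decaying correction. We do not use DeTurck's gauge. Instead we reduce the action in an elliptic gauge, where the energy is positive on a whole neighborhood of AdS and changes only through time derivatives.

The gauge is modeled on the minimal distortion condition of Smarr and York [11] and on York's conformal thin sandwich equations [12]. The energy is a version of the canonical energy [13], whose positivity at AdS goes back to [14]. Combining time differentiation with elliptic estimates is the method of Dafermos and Hrusa [15].

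## 2. Peeling and the reduced Einstein equations

Unless otherwise indicated, derivatives, norms and traces refer to $b$. Put $a=d\log V$. Then $\nabla^2V=Vb$, $|a|<1$, and $a$ and $V^{-1}$ are bounded with all their derivatives. Define
$$(u,v)=\int\langle u,v\rangle\,V\,d\mu_b,\qquad \|u\|_l^2=\sum_{i\le l}(\nabla^iu,\nabla^iu).$$
Let $H^l$ be the corresponding spaces, $H^{-1}$ the dual of $H^1$, and $C^l_b$ the space of fields with $l$ bounded continuous derivatives.

All unit balls are isometric, and $V$ is comparable to a constant on each. Hence Sobolev inequalities, composition estimates and interior elliptic estimates can be summed over unit balls. In particular, $|u|+|\nabla u|\le Cx^{1/2}\|u\|_s$, and $\mathcal M=C_b^s+H^s$ is an algebra that acts on $H^l$ for $0\le l\le s$.

**The explicit part.** We use the following result of Fefferman and Graham [16]. There are natural tensors $g_{(2j)}[\hat g]$, for $2j<n$, involving $2j$ derivatives of $\hat g$ and with $g_{(0)}=\hat g$, such that
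$$x^{-2}\Big(dx^2+\sum_{2j\le n-2}x^{2j}g_{(2j)}[\hat g]+x^{n-1}q\Big)$$
solves (1) up to an error of norm $O(x^{n-1})$, for any smooth $q$. They are the Taylor coefficients of every Einstein metric in this normal form. With $\chi(x)$ a cutoff to a collar of the boundary, set
$$g_*=g_0+\chi\,x^{-2}\sum_{2j\le n-2}x^{2j}\big(g_{(2j)}[\hat g]-g_{(2j)}[g_{\rm cyl}]\big).$$

A metric $g$ has lapse $N$, shift $X$, slice metric $\gamma$ and second fundamental form $K=-(\dot\gamma-\mathcal L_X\gamma)/2N$. Stars denote these quantities for $g_*$, and $\tau=\operatorname{tr}_{\gamma_*}K_*$. Let $\theta$ be the list consisting of $\gamma_*-b$, $\log(N_*/V)$, $X_*/V$, $\tau$, and their first derivatives with respect to $\nabla$ and $V^{-1}\partial_t$.

**The unknown.** Metrics near $g_*$ are parametrized by
$$\gamma=e^{2\phi}(\gamma_*+h),\qquad N=e^\nu N_*,\qquad X=X_*+VY,\qquad\operatorname{tr}h=0 .$$
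We write $u=(h,z)$ with $z=(\phi,\nu,Y)$. The spatial gauge condition is
$$\mathsf Bh:=V\operatorname{div}(V^{-1}h)=\operatorname{div}h-h(a)=0 .$$
Let $\mathcal T$ be the space of trace-free $h\in H^1$ with $\mathsf Bh=0$, and $\mathcal H^l$ the space of $u\in H^l$ with $h\in\mathcal T$.

**The action.** Put $F=\operatorname{tr}_\gamma K-\tau$ and consider
$$\mathcal S=\int\Big(R_g+n(n-1)+\frac{n-1}{n}F^2\Big)\,d{\rm vol}_g .\tag{4}$$
Up to a divergence, its density is
$$N\sqrt\gamma\,\Big(R_\gamma+n(n-1)+|K^\circ|_\gamma^2-\frac{n-1}n\big(2\tau\operatorname{tr}_\gamma K-\tau^2\big)\Big),$$
where $K^\circ$ is the trace-free part of $K$. The tensor $K^\circ$ does not contain $\dot\phi$. Also, $\tau N\sqrt\gamma\operatorname{tr}_\gamma K$ equals $\sqrt\gamma\,(\partial_t-X)\tau$ up to a divergence. After integrating the second derivatives in $R_\gamma$ by parts, the density therefore becomes $V\sqrt b\;\ell(\theta,Ju)$, where
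$$Ju=(Du,V^{-1}\dot h),\qquad Du=(u,\nabla u).$$
The function $\ell(\theta,p)$ is smooth near $0$. It also depends on $a$, which we omit.

For a field $\Phi=(\Phi',\Phi'')$ of the same type as $Ju$, and a time-independent $v=(h_v,z_v)$, set
$$\langle J^*\Phi,v\rangle=(\Phi',Dv)-\partial_t(\Phi'',V^{-1}h_v).$$
Let $f=J^*\ell_p(\theta,0)$, computed pointwise. Since $F=0$ when $u=0$, the field $f$ is linear in $\operatorname{Ric}(g_*)+ng_*$. Thus $x^{1-n}f$ is a smooth function of $x$ and the $n$-jet of $\hat g$, vanishing at the jet of $g_{\rm cyl}$. As $n\ge3$, we have $x^{n-1}\in H^s$. So (2) and the chain rule give
$$\|\theta\|_{C^s_b}+\|f\|_s\le C\delta,\qquad\|\partial_t^j\theta\|_{C_b^s}+\|\partial_t^jf\|_s\le C\kappa\lambda^j\quad(1\le j\le m+1).\tag{5}$$

Put $G(\theta,p)=\ell_p(\theta,p)-\ell_p(\theta,0)$, and place $f$ in the slot of the undifferentiated $u$. The reduced Einstein equation is
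$$J^*\big[G(\theta,Ju)+f\big]=0\quad\text{on }\mathcal H^1,\qquad u=0\ \text{ for }t\le0 .\tag{6}$$
We look for solutions that are smooth in $t$ with values in $\mathcal H^{s+1}$. Section 6 shows that they solve (1).

## 3. Linear estimates

Let $\mathcal DZ$ be the trace-free part of $\mathcal L_Zb$, and $P=\mathsf B\mathcal D$.

**Lemma 6.** *The operators $n-\Delta$ and $P$ are isomorphisms $H^{l+1}\to H^{l-1}$ for all $l\ge0$. Moreover, $\|V^{-1}\mathcal D(VY)\|_0\ge c\|Y\|_1$.*

*Proof.* Since $\Delta V=nV$, we have $((n-\Delta)\phi,\phi)=\|\nabla\phi\|_0^2+\frac n2\|\phi\|_0^2$.

Let $\zeta$ be a compactly supported vector field, $\mathsf d=\operatorname{div}\zeta$, and $S$ the trace-free part of $a\otimes\zeta+\zeta\otimes a$. Using $\nabla^2V^{-1}=V^{-1}(2a\otimes a-b)$, two integrations by parts give
$$\int V^{-1}\nabla_i\zeta_j\nabla^j\zeta^i=\int V^{-1}\big[\mathsf d^2-2a(\zeta)\mathsf d+2a(\zeta)^2+(n-2)|\zeta|^2\big].$$
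Therefore
$$\begin{aligned}\frac12\int V^{-1}\big(|\mathcal D\zeta|^2-|S|^2\big)=\int V^{-1}\Big[&|\nabla\zeta|^2+\big(1-\tfrac2n\big)\mathsf d^2-2a(\zeta)\mathsf d\\&+\big(1+\tfrac2n\big)a(\zeta)^2+(n-2-|a|^2)|\zeta|^2\Big].\end{aligned}$$
Completing the square in $a(\zeta)$ and using $\mathsf d^2\le n|\nabla\zeta|^2$, we see that this is at least $\frac{n-2}{n+2}\int V^{-1}|\nabla\zeta|^2$. Since $\operatorname{div}(V^{-1}a)\ge(n-2)V^{-1}$, we also have
$$(n-2)^2\int V^{-1}|\zeta|^2\le4\int V^{-1}|\nabla\zeta|^2 .$$

Taking $\zeta=VY$ gives the inequality in the statement. For $\zeta=VZ$, the left side of the main identity equals $-(PZ,Z)$, so $-P$ is coercive on $H^1$. The Lax–Milgram lemma and interior estimates finish the proof. ∎

In particular, $\mathsf B$ maps the trace-free tensors in $H^1$ onto $H^0$. A bounded functional on them that vanishes on $\mathcal T$ therefore has the form
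$$h\mapsto(\Lambda,\mathsf Bh),\qquad\Lambda\in H^0.\tag{7}$$

Let $A_0=\ell_{pp}(0,0)$, and let $\mathcal K$ be the closure of $V^{-1}\mathcal T$ in $H^0$.

**Lemma 7.** *For $(h,z)\in\mathcal H^1$, $\xi''\in\mathcal K$ and $\xi=(D(h,z),\xi'')$,*
$$\tfrac12(A_0\xi,\xi)=\tfrac14\|\xi''\|_0^2-U(h)+\tfrac14\|V^{-1}\mathcal D(VY)\|_0^2+2(n-1)(\nu,(n-\Delta)\phi)+\mathcal C(\phi;\phi,h).$$
*Here $\mathcal C$ is a bounded bilinear form in $\phi$ and $(\phi,h)$, and $U(h)\ge c\|h\|_1^2$.*

*Proof.* The term $|K^\circ|^2$ contributes $\frac14\|\xi''-V^{-1}\mathcal D(VY)\|_0^2$. The cross term vanishes because $\operatorname{div}\xi''=0$.

The rest is the quadratic part of $\int N(R_\gamma+n(n-1))\,d\mu_\gamma$ at its critical point $(b,V)$. The terms containing $\nu$ are $(\nu,\operatorname{div}\operatorname{div}h+2(n-1)(n-\Delta)\phi)$. Since $h/V$ is trace-free and divergence-free, $\operatorname{div}\operatorname{div}h=\langle h/V,\nabla^2V\rangle=0$.

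It remains to compute the part quadratic in $h$. The gradient of $\int V(R_\gamma+n(n-1))d\mu_\gamma$ is
$$\nabla^2V-(\Delta V)\gamma-V\operatorname{Ric}+\tfrac12V(R+n(n-1))\gamma ,$$
with all operators taken with respect to $\gamma$. Linearize it in a trace-free direction $h$ and pair with $h$. The second variation is
$$-2U(h)=-\tfrac12\|\nabla h\|_0^2-n\|h\|_0^2+I,\qquad I:=\int V\,\nabla_lh_{ij}\nabla^ih^{lj}.$$
Integrating by parts and using $\nabla^l\nabla_ih_{jl}=\nabla_i(\operatorname{div}h)_j-nh_{ij}$ gives
$$I=(n+1)\|h\|_0^2+\|\operatorname{div}h\|_0^2+2(h(a),\operatorname{div}h).$$
These identities extend to $H^1$ by density. On $\mathcal T$ we have $\operatorname{div}h=h(a)$. So, with $Q_{lij}=\nabla_lh_{ij}-\nabla_ih_{lj}$,
$$\begin{aligned}4U(h)&=\|\nabla h\|_0^2-2\|h\|_0^2-6\|h(a)\|_0^2\\&=\tfrac12\|Q\|_0^2+(n-1)\|h\|_0^2-3\|h(a)\|_0^2 .\end{aligned}$$
The trace of $Q$ is $\operatorname{div}h$, so $\frac12|Q|^2\ge|h(a)|^2/(n-1)$. As $h$ is trace-free, $|h(a)|^2\le\frac{n-1}n|h|^2$. The second line is therefore at least $\frac{(n-2)^2}{n}\|h\|_0^2$. Together with the first line, this proves coercivity. ∎

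By Lemma 6, the $z$-block of this form is invertible, since it is triangular in $(\phi,\nu)$. Its critical point in $z$ has $\phi=0$ and $Y=0$, so the critical value is $\frac14\|\xi''\|_0^2-U(h)$.

This structure is stable under perturbation. Fix a small $\delta_1=\delta_1(n)$, and let $A$ be symmetric with $\|A-A_0\|_{\mathcal M}\le\delta_1$. Then the $z$-block of $(A\xi,\xi)$ is invertible, and the critical value in $z$ is
$$\mathsf m(\xi'',\xi'')+2\mathsf c(h,\xi'')-\mathsf a(h,h),\tag{8}$$
with $\mathsf m$ and $\mathsf a$ uniformly coercive on $\mathcal K$ and $\mathcal T$.

**Lemma 8.** *For $0\le l\le s$ and $\mathcal F\in H^{l-1}$, there is a unique $w\in\mathcal H^1$ with $(A(Dw,0),(Dv,0))=(\mathcal F,v)$ for all $v\in\mathcal H^1$. It satisfies $\|w\|_{l+1}\le C\|\mathcal F\|_{l-1}$, with $C=C(n)$.*

*Proof.* By a Neumann series it suffices to treat $A_0$. The case $l=0$ follows from (8). Introduce the multiplier $\Lambda$ of (7), and assume inductively that $w\in H^l$ and $\Lambda\in H^{l-1}$.

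After replacing $\operatorname{div}h$ by $h(a)$, the principal part of the system is triangular. The equations give, in turn, that $\operatorname{div}\mathcal DY$, $\Delta\phi$, $\Delta\nu$ and $\Delta h+\mathcal D\Lambda$ lie in $H^{l-1}$. Hence $z\in H^{l+1}$.

Next, $\operatorname{div}\Delta h=\Delta(h(a))+O(\nabla h)\in H^{l-2}$, so $\operatorname{div}\mathcal D\Lambda\in H^{l-2}$. Interior estimates give $\Lambda\in H^l$, and then $h\in H^{l+1}$. ∎

**Lemma 9.** *Let $A(t)$ be as above and smooth with values in $\mathcal M$. Let $\rho(t)$ be smooth with values in $H^s$ and zero for $t\le0$. Then $J^*(AJw+\rho)=0$ has a unique solution that is smooth with values in $\mathcal H^{s+1}$ and zero for $t\le0$. For $1\le l\le s$,*
$$\|Jw\|_l\le C\big(\|\rho\|_l+\|J\dot w\|_{l-1}+\|\partial_t(AJw+\rho)\|_{l-1}\big).\tag{9}$$
*Moreover, there is a locally Lipschitz function $\eta\ge0$, zero for $t\le0$, such that*
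$$\|Jw\|_0\le C(\eta+\|\rho\|_0),\qquad\dot\eta\le C\|\dot A\|_{L^\infty}(\eta+\|\rho\|_0)+C\|\dot\rho\|_0 .\tag{10}$$
*The constants depend only on $n$.*

*Proof.* We first prove (10) for solutions that are smooth with values in $\mathcal H^1$. By Lemma 8, there is $w_*(t)$ such that the first component of $A(Dw_*,0)+\rho$ is orthogonal to every $Dv$. Call its second component $\pi$. Then
$$\|w_*\|_1\le C\|\rho\|_0,\qquad\|\dot w_*\|_1+\|\dot\pi\|_0\le C\big(\|\dot\rho\|_0+\|\dot A\|_{L^\infty}\|\rho\|_0\big).$$
In terms of $\xi=Jw-(Dw_*,0)$, the equation reads
$$((A\xi)',Dv)=\big(\partial_t(A\xi)''+\dot\pi,\ V^{-1}h_v\big).$$
Taking $h_v=0$ shows that $\xi$ is critical in $z$. By (8), the energy
$$E=2((A\xi)'',\xi'')-(A\xi,\xi)$$
equals $\mathsf m+\mathsf a$ evaluated on $\xi$, so it is comparable to $\|\xi\|_0^2$. Taking $v=\dot w(t)$ gives
$$\dot E=-(\dot A\xi,\xi)-2(\dot\pi,\xi'')+2((A\xi)',D\dot w_*).$$
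This proves (10) with $\eta=E^{1/2}$, and hence uniqueness.

For existence, restrict $h$ and $h_v$ to a finite-dimensional subspace of $\mathcal T$ and eliminate $z$. The result is a linear second-order ODE with positive mass matrix $\mathsf m$. The proof of (10) applies to it, with the same constants.

The equation for $\partial_t^jw$ has the same form. The time derivative of its source involves $J\partial_t^iw$ only for $i\le j$. Gronwall's inequality therefore bounds every time derivative, uniformly in the subspace. A weak limit is a solution that is smooth with values in $\mathcal H^1$.

Finally, move the terms containing $\rho$, $V^{-1}\dot h$ and $\partial_t(AJw+\rho)''$ to the right side and apply Lemma 8. Since $\|V^{-1}\dot h\|_l\le C\|J\dot w\|_{l-1}$, induction on $l$ gives the regularity and (9). ∎

## 4. The iteration

Choose $\delta_2=\delta_2(n)$ so small that
$$\|\theta\|_{C^s_b}\le\delta_2,\qquad\|Jv\|_s\le\delta_2\tag{11}$$
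imply $\|\ell_{pp}(\theta,Jv)-A_0\|_{\mathcal M}\le\delta_1$. We will take $\delta_0$ much smaller than $\delta_2$. Write $u_j=\partial_t^ju$ and, for $m\ge m_0$,
$$l_j=\min(s,m-j),\qquad e_j=\|Ju_j\|_{l_j},\qquad\mathcal N_m[u]=\sum_{j=0}^me_j .$$

Given $v$ satisfying (11), put $A=\ell_{pp}(\theta,Jv)$. Define $u$, zero for $t\le0$, by solving for $u_1$ with Lemma 9:
$$J^*(AJu_1+\rho_1)=0,\qquad\rho_1=G_\theta(\theta,Jv)\dot\theta+\dot f .$$
If $u=v$, this is the time derivative of (6). So the fixed points of $v\mapsto u$ are exactly the solutions of (6). Differentiating again,
$$J^*(AJu_j+\rho_j)=0,\qquad\rho_{j+1}=\dot\rho_j+\dot AJu_j .$$
Since $\partial_t(AJu_j+\rho_j)=AJu_{j+1}+\rho_{j+1}$, estimate (9) gives
$$\sum_{i=j}^me_i\le C\Big(e_m+\sum_{i=j}^m\|\rho_i\|_{l_i}\Big),\qquad1\le j\le m.\tag{12}$$

By induction, $\rho_j-\partial_t^jf$ is a finite sum of products
$$c(\theta,Jv)\,\Xi_1\cdots\Xi_p\tag{13}$$
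with $c$ smooth and the following properties.

- Each factor is one of $\partial_t^i\theta$, $Jv_i$, $Ju_i$ with $i\ge1$, and the orders $i$ add up to $j$.
- If $p=1$, the factor is $\partial_t^j\theta$.
- If all the factors are derivatives of $\theta$, then $c(\theta,0)=0$.

The same holds for $\dot\rho_m-\partial_t^{m+1}f$, with $j=m+1$. When $j\le m+1$, every factor except one of highest order has order $i\le(m+1)/2$. As $m\ge2s+2$, this forces $i\le m-1-s$, so these factors can be estimated in the algebra $\mathcal M$.

**Proposition 10.** *A solution of (6) on $(-\infty,t_0]$ with $\sup\|Ju\|_s<\delta_2$ extends to a longer interval. Solutions satisfying (11) are unique. If (11) holds and $\mathcal N_{m_0}[u]$ is bounded on $(-\infty,t_0)$, then $u$ extends smoothly to $t_0$.*

*Proof.* Let $\mathcal R(t)=\sup_{[0,t]}(\mathcal N_{m-1}[u]+\mathcal N_{m-1}[v])$. By (13), the norms $\|\rho_j\|_{l_j}$ for $j\le m$, and $\|\dot A\|_{L^\infty}$, are bounded by a function of $\mathcal R$. The norm $\|\dot\rho_m\|_0$ is bounded by such a function times $1+\mathcal N_m[u]+\mathcal N_m[v]$. So (10) and (12) give, on bounded time intervals,
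$$\mathcal N_m[u](t)\le\Psi_m(\mathcal R(t))\Big(1+\int_0^t\big(\mathcal N_m[u]+\mathcal N_m[v]\big)\Big),\tag{14}$$
with $\Psi_m$ nondecreasing. We also have
$$\mathcal N_{m-1}[u](t)\le\mathcal N_{m-1}[u](t_0)+\int_{t_0}^t\mathcal N_m[u].\tag{15}$$

Start the iteration from any smooth extension of the given solution. By uniqueness in Lemma 9, all iterates agree with that solution for $t\le t_0$.

Take $m=m_0$ and a large constant $B$, and suppose that $\mathcal N_m[v]\le B$ on $[t_0,t_0+t_1]$. As long as $\mathcal N_m[u]\le B$ and $2t_1B\le1$, inequality (15) bounds $\mathcal R$ independently of $B$. Then (14) gives $\mathcal N_m[u]\le B/2$, provided $B$ was chosen large enough. By continuity, the bound $B$ passes to every iterate. Condition (11) also persists for small $t_1$, because $\|Ju_1\|_s\le B$.

For $m>m_0$, inequality (14) is linear once $\mathcal N_{m-1}$ is bounded. By induction, every $\mathcal N_m$ is bounded uniformly along the iteration, on the same interval.

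For two inputs $v,\tilde v$, the difference $u_1-\tilde u_1$ solves the linear equation with source
$$(A-\tilde A)J\tilde u_1+\big(G_\theta(\theta,Jv)-G_\theta(\theta,J\tilde v)\big)\dot\theta .$$
Hence (10) gives
$$\|J(u_1-\tilde u_1)(t)\|_0\le C\int_0^t\|J(v_1-\tilde v_1)\|_0 .$$
The iterates therefore converge, and the uniform bounds show that the limit is a smooth solution. The same inequality gives uniqueness. The last assertion follows from (14) with $v=u$, by induction on $m$. ∎

## 5. The lifespan

We now take $v=u$ and use (5). Constants depend only on $n$ and $m$. For a small $\epsilon_1=\epsilon_1(n,m)$, assume on $[0,t]$ the bootstrap bounds
$$\|Ju\|_s\le\delta_2,\qquad\sum_{j=1}^me_j\le\epsilon_1 .\tag{16}$$
By taking $C_m$ large we may also assume $\kappa\lambda\le\epsilon_1$.

We claim that
$$e_j\le C(\kappa\lambda^j+e_m),\qquad1\le j\le m.\tag{17}$$
Suppose this is known for orders below $j$, and consider a term (13) of $\rho_i$ with $i\ge j$.

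If the term contains a factor $Ju_{i'}$ with $i'\ge j$, then it contains a second factor, which has size $O(\epsilon_1)$. Its norm is at most $C\epsilon_1\sum_{i'\ge j}e_{i'}$, and this is absorbed by the left side of (12).

Otherwise, each factor of order $i'$ is bounded by $C(\kappa\lambda^{i'}+e_m)$. The orders add up to at least $j$, so the product is at most $C(\kappa\lambda^j+e_m)$. This proves (17).

Inserting (17) into (13) gives
$$\begin{aligned}\|\dot A\|_{L^\infty}&\le C(\kappa\lambda+e_m),\\ \|\rho_m\|_0&\le C\kappa\lambda^m+C(\kappa\lambda+e_m)e_m,\\ \|\dot\rho_m\|_0&\le C\kappa\lambda^{m+1}+C(\kappa\lambda+e_m)e_m .\end{aligned}$$
Apply (10) to $w=u_m$. For small $\epsilon_1$, its first inequality yields $e_m+\|\rho_m\|_0\le C(\eta+\kappa\lambda^m)$. The second then becomes
$$\dot\eta\le C(\kappa\lambda+\eta)(\eta+\kappa\lambda^m)+C\kappa\lambda^{m+1}\le C'\big(\kappa\lambda\,\eta+\eta^2+\kappa\lambda^{m+1}\big).$$
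If $C_m\ge C'$, comparison with (3) gives $\eta\le y$. Hence
$$\sum_{j=1}^me_j\le C(\kappa\lambda+y)\le C/C_m .\tag{18}$$

To estimate $u$ itself, write $G(\theta,Ju)=\bar AJu$, where $\bar A=\int_0^1\ell_{pp}(\theta,t'Ju)\,dt'$. Applying (9) to (6) gives
$$\|Ju\|_s\le C_0(\delta+\kappa\lambda+e_1),\tag{19}$$
and $C_0$ depends only on $n$.

Choose $\delta_0$ with $C_0\delta_0\le\delta_2/4$, and then $C_m$ large. Estimates (18) and (19) improve both bounds in (16) by a factor of two. By Proposition 10, the solution exists on $(-\infty,T]$.

Now fix $t$, and let $\theta^0,f^0$ correspond to the frozen boundary metric. Lemma 8 and the contraction principle give a time-independent solution $u^0$ of the reduced equation with these data, and $\|u^0\|_{s+1}\le C\delta$.

At time $t$, the jets of $\hat g$ and of the frozen metric differ only in their time derivatives. Thus $\|\theta-\theta^0\|_{C^s_b}+\|f-f^0\|_s\le C\kappa\lambda$. Subtracting the two equations and applying Lemma 8,
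$$\|u(t)-u^0\|_{s+1}\le C(\kappa\lambda+e_1)\le C(\kappa\lambda+y).$$
This gives the estimates in Theorem 1(b), with $g^{(t)}$ the metric associated with $u^0$. Stationary metrics of this kind were first constructed in [2, 3].

## 6. Recovering the Einstein equations

Let $u$ solve the reduced equation and satisfy (11). The argument applies equally to $u^0$. The metric $g$ is $C^2$, and $F\in H^0$ on each slice. By (7), there is $\Lambda(t)\in H^0$ such that every compactly supported variation satisfies
$$\delta\mathcal S=\int(\Lambda,\mathsf B\,\delta h)\,dt .$$
We show that $F$ and $\Lambda$ vanish.

Take $\delta g=\mathcal L_\xi g$ with $\xi=\varphi\,\mathbf n+Z$ compactly supported, where $\mathbf n$ is the unit normal to the slices and $Z$ is tangent to them. The Einstein–Hilbert part of (4) is invariant. The standard variation formulas for a slice give
$$\delta\gamma=-2\varphi K+\mathcal L_Z\gamma,\qquad\delta h=e^{-2\phi}\Big(\delta\gamma-\frac{\operatorname{tr}\delta\gamma}{\operatorname{tr}\gamma}\,\gamma\Big),$$
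$$\mathcal J:=\delta F-\xi F=-\Delta_\gamma\varphi+\frac{\Delta_\gamma N}{N}\varphi+\xi\tau .$$
The variation of $\int F^2d{\rm vol}_g$ is $2\int F\mathcal J\,d{\rm vol}_g$. No time derivative of $(\varphi,Z)$ appears in these expressions. So, on each slice,
$$\frac{2(n-1)}n\int F\,\mathcal J\,N\,d\mu_\gamma=(\Lambda,\mathsf B\,\delta h).\tag{20}$$

The trace of $K$ drops out of $\delta h$. Therefore the map $(\varphi,Z)\mapsto(\mathcal J,\mathsf B\,\delta h)$ differs from $((n-\Delta)\varphi,PZ)$ by an operator of norm $O(\delta_2)$ from $H^2$ to $H^0$. By Lemma 6, it is onto if $\delta_2$ is small.

Identity (20) extends to $H^2$ by density, so $F=0$ and $\Lambda=0$. Hence $g$ is critical for the Einstein–Hilbert action under all compactly supported variations. This is (1).

## 7. Regularity at the conformal boundary

We show that $u$ is smooth and that
$$\nabla^l\partial_t^j\Omega^\alpha u=O(x^\beta)\qquad\text{for all }l,j,\alpha,\tag{21}$$
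with $\beta=n-\frac32$. Here $\Omega^\alpha$ is a product of Lie derivatives along rotations.

**Tangential derivatives.** A rotation derivative $\Omega$ commutes with $J$ and $\mathsf B$, and $V^{-1}\Omega$ is a first-order operator with bounded coefficients. Write (6) as
$$(G'+f,Dv)=(V^{-1}\partial_tG'',h_v),$$
and regard $V^{-1}\dot h$ (an argument of $G'$) and $V^{-1}\partial_tG''$ as data. Because of the factor $V^{-1}$, their $\Omega$-derivatives lie in $H^s$ and $H^{s-1}$, respectively.

Difference quotients along the rotation and Lemma 8 give $\Omega u\in H^{s+1}$. The same argument applies to the differentiated equations. By induction on $|\alpha|$, and then on $j$, we get $\partial_t^j\Omega^\alpha u\in H^{s+1}$. These fields are thus $O(x^{1/2})$ in $C^{2,1/4}$ on unit balls.

**Interior derivatives.** Since $\Lambda=0$, all the Euler–Lagrange equations hold. After replacing $\operatorname{div}h$ by $h(a)$, they form a quasilinear system on each slice. Its principal part is a small perturbation of the triangular elliptic one in Lemma 8, and its other terms involve only $Ju$, $J\dot u$ and the background. Interior Schauder estimates, applied successively to all $\partial_t^j\Omega^\alpha u$, give smoothness and (21) with $\beta=\frac12$.

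**Decay.** We use components in an orthonormal frame of $g_0$ containing $V^{-1}\partial_t$ and $\partial_r$. A frame derivative tangent to a level set of $r$ is $x$ times a combination of $\partial_t$ and rotations.

Let $q$ be the linearized metric perturbation determined by $u$, let $q^\top$ be its restriction to the level sets of $r$, and let $\psi$ be the trace-free part of $q^\top$. Then $(h_{r\,\cdot},Y_r,\psi,\phi)$ are linear coordinates on the values of $u$.

Consider the gauge condition $\mathsf Bh=0$, the equation $F=0$, the trace-free tangential part of (1), and the Gauss equation for the level sets of $r$. Linearize them at $g_0$, drop tangential derivatives, and let $r\to\infty$ in the coefficients. They become, respectively,
$$(\partial_r+n-1)h_{r\,\cdot}=0,\qquad(\partial_r+n)Y_r=0,\qquad\partial_r(\partial_r+n)\psi=0,\qquad\partial_r\operatorname{tr}q^\top=n\,q_{rr}.$$
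Here $q_{rr}=2\phi+h_{rr}$, and $\operatorname{tr}q^\top-2n\phi$ is linear in $\psi$ and $h_{rr}$. So the last equation expresses $(\partial_r-1)\phi$ in terms of $\psi$ and $h_{rr}$.

The first, second and fourth equations are of first order in $\partial_r$ also before linearization. Applying $\partial_r+n$ to them gives a triangular second-order system with characteristic exponents $1$, $0$, $1-n$ and $-n$.

The metric $g_*$ satisfies the nonlinear equations up to $O(x^{n-1})$. Subtract its equations from those of $g$, apply a tangential derivative $\partial^\alpha$ (in $t$ and the angles), and put $W=(\partial^\alpha u,\partial_r\partial^\alpha u)$. We obtain
$$\partial_rW=(\mathsf A+\mathsf E)W+\Gamma .$$
The constant matrix $\mathsf A$ has the eigenvalues listed above, and $|\mathsf E|\le C\delta_0+O(x^{1/2})$. The source $\Gamma$ consists of terms $O(x^{n-1})$, derivatives of $u$ multiplied by $x$, and derivatives of $u$ of lower tangential order.

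Suppose (21) holds for some $\beta\ge\frac12$, and put $\beta'=\min(\beta+1,n-\frac32)$. Arguing by induction on $|\alpha|$, we may assume $\Gamma=O(x^{\beta'})$. Let $\Pi_-$ be the spectral projection of $\mathsf A$ for the eigenvalues $1-n$ and $-n$, and $\Pi_+=1-\Pi_-$. Since $W=O(x^{1/2})$,
$$\begin{aligned}W(r)={}&e^{(r-r_0)\mathsf A}\Pi_-W(r_0)+\int_{r_0}^re^{(r-r')\mathsf A}\Pi_-(\mathsf EW+\Gamma)\,dr'\\&-\int_r^\infty e^{(r-r')\mathsf A}\Pi_+(\mathsf EW+\Gamma)\,dr'.\end{aligned}$$
For small $\delta_0$ and large $r_0$, the right side is a contraction in the supremum norms with both weights $e^{r/2}$ and $e^{\beta'r}$. Hence $W=O(x^{\beta'})$, and differentiating the ODE controls the higher radial derivatives. After finitely many steps we reach $\beta=n-\frac32$.

The components of $\bar g-\bar g_*$ in the coordinates $t$, $x$ and the angles are therefore $O(x^{n-3/2})$, and remain so under $x\partial_x$ and tangential derivatives. So $\bar g-\bar g_*$ is $C^{n-2}$ up to the boundary and vanishes there. This proves Theorem 1(a). The same argument identifies the conformal infinity of $g^{(t)}$.

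All these estimates hold at a fixed time. Every term in them contains a factor of $u$ or $f$, and the $C^{n-2}$ norm requires only finitely many derivatives. Hence there are $j_1,k_1$ depending only on $n$ such that
$$\|\bar g-\bar g_0\|_{C^{n-2},t}\le C\Big(\sum_{j\le j_1}\|Ju_j(t)\|_s+\|\hat g-g_{\rm cyl}\|_{C^{k_1}}\Big),$$
where $C$ depends only on $n$ and an upper bound for the bracket. With $m_1=\max(m_0,j_1+s)$, estimates (18) and (19) give (c). Theorem 1 is proved. ∎

## 8. Slow, global and resonant boundary data

Put $L=\exp\big(1+C_m\int_0^T\kappa\lambda\big)$. As long as $C_m\int_0^ty\le1$, Gronwall's inequality gives
$$y(t)\le C_mL\int_0^t\kappa\lambda^{m+1}.\tag{22}$$
By continuity, (22) holds on all of $[0,T]$ if $C_m^2LT\int_0^T\kappa\lambda^{m+1}<1$.

*Proof of Corollary 2.* For small $\varepsilon$, hypothesis (2) holds with $\kappa=1$ and $\lambda=B\varepsilon$, where $B$ depends on $m$ and $\sigma$.

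For (i), take $m=m_0\ge8$ and $c=1/(C_mB)$. Then $L=e/\varepsilon$, the condition for (22) holds, and $y\le C\varepsilon^{m-1}\log(1/\varepsilon)\le\varepsilon$.

For (ii), take $m\ge\max(m_0,M+1)$ and set $\lambda=0$ for $t>1/\varepsilon$. Then $L$ is bounded independently of $\varepsilon$, and $\int\kappa\lambda^{m+1}\le B^{m+1}\varepsilon^m$. So (22) holds up to $T=\varepsilon^{-M}$ and gives $y\le C\varepsilon^m$. ∎

*Proof of Corollary 4.* Note that $k+m_0+1=n+3s+3\le3n+9$. Take $m=m_0$ and $\lambda=1$. Apply (22), first with $\kappa=\delta$ and then with $\kappa=\max_{1\le j\le m+1}|\partial_t^j\hat g|_t$. ∎

*Proof of Corollary 3.* Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $T\ge1$, put $\hat g_T=g_{\rm cyl}+\chi(t/T)(\hat g-g_{\rm cyl})$.

We apply Theorem 1 with $m=m_0$, backwards in time from $t=2T$. Hypothesis (2) holds with $\kappa=B\delta$ and $\lambda=(1+t)^{-1}$, where $B$ is independent of $T$. The function $\bar y=C_mB\delta\,\lambda^m$ satisfies
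$$-\frac{d\bar y}{dt}=mC_mB\delta\,\lambda^{m+1}\ge C_m\big(\kappa\lambda\bar y+\bar y^2+\kappa\lambda^{m+1}\big)$$
when $\delta$ is small. So $y\le\bar y$, and we obtain solutions $u_T$ on $[0,\infty)$ with $\mathcal N_m[u_T]\le C\delta$.

These solutions are locally bounded in $C^{2,1/4}$ in space and time, and $|u_T|\le C\delta x^{1/2}$. A subsequence converges locally in $C^2$. The limit defines an Einstein metric with conformal infinity $\hat g$, and it inherits the estimates of Theorem 1(b). ∎

*Proof of Proposition 5.* Since $n\ge4$, the sphere $\mathbb S^{n-1}$ carries a transverse traceless tensor harmonic $\mathbb T\ne0$ of degree two. Let $\chi$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Set
$$\hat g_\delta=g_{\rm cyl}+\delta\,\chi(t)\cos((n+2)t)\,\mathbb T,$$
with $\mathbb T$ scaled so that the $C^p$ bound holds.

Suppose that $C$ and $T_\delta$ exist. A subsequence of $(\bar g_\delta-\bar g_0)/\delta$ converges locally uniformly, up to the boundary, to a bounded Lipschitz tensor $\bar q$ on $[0,\infty)\times\overline{\mathbb B^n}$. The $C^1$ bound allows us to pass to the limit in the weak form of (1). So $q=x^{-2}\bar q$ solves the linearized Einstein equations.

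Let $\psi(t,r)\sinh^2r\;\mathbb T$ be the component of $q$ along this harmonic. It is gauge invariant and satisfies the tensor-mode equation [17]
$$\psi_{tt}=\frac{V}{\sinh^{n-1}r}\big(V\sinh^{n-1}r\;\psi_r\big)_r-\frac{2nV^2}{\sinh^2r}\,\psi .$$
Moreover, $\psi$ is bounded, $\psi_r\to0$ as $r\to\infty$, and $\psi(t,\infty)=\cos((n+2)t)$ for $t\ge1$.

A direct computation shows that $\psi_0=V^{-n-2}\sinh^2r$ is an eigenfunction of the right side, with eigenvalue $-(n+2)^2$, and that $V\sinh^{n-1}r\;\psi_0'\to-n$ as $r\to\infty$. By Green's formula, the bounded function
$$c(t)=\int_0^\infty\psi\,\psi_0\,V^{-1}\sinh^{n-1}r\,dr$$
satisfies
$$\ddot c+(n+2)^2c=n\cos((n+2)t)\qquad(t>1).$$
Every solution of this equation is unbounded, which is a contradiction. ∎

## 9. Concluding remarks

Corollaries 2 and 3 can be read as time-dependent versions of the Graham–Lee theorem. The boundary metric may move through a fixed neighborhood of the cylinder, and the bulk follows the corresponding stationary metrics if the motion is slow. Corollary 2 is a rigorous counterpart, for pure gravity, of the adiabatic picture obtained formally in [9].

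Our results are lower bounds on the lifespan, and we do not prove that singularities form. For arbitrary data of size $\delta$, Proposition 5 rules out the uniform bound of [7] when $n\ge4$, but existence up to time $1/\delta$ is neither proved nor disproved here. We have also not tried to count the derivatives needed in Theorem 1(c).
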